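\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title{Proving the consistency of signflip parallel analysis via row deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Signflip parallel analysis (FlipPA) chooses the number of principal components by comparing a data matrix with randomly signed copies of itself. Hong, Sheng and Dobriban proved that it is consistent for delocalized signals in heterogeneous noise. Their argument relies on two substantial norm bounds for random matrices: Seginer's bound and the dimension-free bound of Lata{\l}a, van Handel and Youssef. This paper gives a short, self-contained proof of their theorem under the same hypotheses. We sort the rows of a symmetric matrix by their largest entries and delete them one at a time. The loss of norm at each step is controlled by a single moment, which we estimate by the Cauchy--Schwarz inequality. Both norm bounds for random signs follow at once, with explicit constants. No result from random matrix theory is assumed.
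\end{abstract}

\section{Introduction}

Anyone who uses principal component analysis must decide how many components to retain. In the usual model one observes $X=S+N\in\R^{n\times p}$, where $S$ has small rank $k$ and $N$ is noise, and wants to recover $k$. The natural cut-off for the singular values of $X$ is the operator norm $\|N\|$. However, $\|N\|$ is not observed, and it is hard to predict when the noise variance changes from entry to entry.

Hong, Sheng and Dobriban \cite{HSD} estimate $\|N\|$ by $\|R\circ X\|$, where $R$ has independent uniform $\pm1$ entries and $\circ$ is the entrywise product. Their main theorem says that the resulting method, FlipPA, is consistent. Random signs leave the law of independent symmetric noise unchanged, so the difficulty lies in showing that $\|R\circ S\|\to0$ under their weak assumptions on $S$. We prove this, and with it the theorem, from first principles.

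\subsection{Related work}

Parallel analysis goes back to Horn \cite{Horn}, and its permutation version to Buja and Eyuboglu \cite{BE}. Dobriban \cite{Dob} reduced its consistency to two properties, invariance of the noise and destruction of the signal. The same reduction is used in \cite{HSD}, and we keep it (Lemma~\ref{lem:select}).

For signal destruction, \cite{HSD} invokes two theorems. The first is Seginer's bound \cite{Seg}, in the form given by Bandeira and van Handel \cite{BvH}. They deduce it from a Gaussian bound, which they prove by classifying closed walks, comparing with a Wigner matrix, and applying Slepian's lemma and Gaussian concentration. The second is the dimension-free bound of Lata{\l}a, van Handel and Youssef \cite{LvHY}. Its proof rearranges the matrix into a nearly block-diagonal core and a remainder. The core is handled by \cite{BvH}, and the remainder by a separate Gaussian process estimate of van Handel \cite{vH}. Later work extends this bound to $\ell_p\to\ell_q$ norms \cite{LS}, and a recent draft proposes a proof by generic chaining \cite{BMM}.

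Two ingredients of our proof have clear precedents. The one-step inequality \eqref{eq:onestep} was proved for the spectral radius of a graph by Li, Wang and Van Mieghem \cite{LWV}. In Lemma~\ref{lem:moment} we split an operator into a creation part and its adjoint, a classical device in free probability; see Haagerup and Pisier \cite{HP}. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} have recently used creation and annihilation operators on polynomials to prove Gaussian matrix concentration inequalities. Lemma~\ref{lem:moment} is a calculation of that kind for random signs. We claim no novelty for the device, and moment bounds of the same order go back to \cite{Seg,BvH}.

\subsection{Dimension-free bounds and the role of row deletion}

A trace moment, however it is estimated, uses one exponent for the whole matrix. In dimension $d$ the standard choice is of order $\log d$, and the largest entry is then multiplied by $\sqrt{\log d}$ in the final bound. The hypotheses of \cite{HSD} cannot absorb this loss. Removing it is the purpose of the decomposition and the second Gaussian estimate in \cite{LvHY}.

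Our contribution is to give each row its own exponent. We delete the rows in decreasing order of their largest entries, and bound the loss of norm at step $i$ by a moment of order $\log i$ of the matrix that \emph{remains} (Lemma~\ref{lem:delete}). The larger entries have already been deleted, so they never meet a high exponent. We are not aware of an earlier proof of the dimension-free bound along these lines. Together with Lemma~\ref{lem:moment}, this replaces the walk counting, Gaussian comparison, concentration of measure and block decomposition described above.

\subsection{Organization}

Section~\ref{sec:method} recalls the method, Section~\ref{sec:theory} states the results, and Section~\ref{sec:discuss} comments on their scope. Appendix~\ref{sec:proofs} contains the complete proofs.

\section{The method: Signflip parallel analysis (FlipPA)}
\label{sec:method}

Write $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ for the singular values of $X$, with $\sigma_0(X)=\infty$ and $\sigma_j(X)=0$ for $j>\min(n,p)$. FlipPA takes a number of trials $T$, a level $q\in[0,1]$ and a threshold $\tau\ge0$. The consistency theorems of \cite{HSD} concern its upper-edge version, which has three steps.
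\begin{enumerate}
\item Draw $R^{(1)},\dots,R^{(T)}$ uniformly from $\{-1,1\}^{n\times p}$, independently of each other and of $(S,N)$.
\item Let $Q$ be the sample $q$-quantile of $\|R^{(1)}\circ X\|,\dots,\|R^{(T)}\circ X\|$.
\item Return $\hat k=\min\{j\ge0:\sigma_{j+1}(X)\le Q+\tau\}$.
\end{enumerate}
We use only that $Q$ lies between the smallest and the largest of the $T$ norms, so the convention for sample quantiles does not matter.

\section{Theoretical Properties}
\label{sec:theory}

We work in the model of \cite{HSD},
\[
X=S+N,\qquad S=\sum_{i=1}^k\theta_i\bu_i\bz_i^\top .
\]
Here $\theta_i\ge0$, $\bu_i\in\R^n$ and $\bz_i\in\R^p$ may be random, no orthogonality is required, and $k$ may depend on the dimensions. Limits are taken as $n,p\to\infty$ at arbitrary relative rates. As in \cite{HSD}, $T$ and $\tau$ stay fixed.

\begin{condition}[Symmetric noise]\label{c:sym}
The entries of $N$ are independent, and each $N_{ij}$ has the same law as $-N_{ij}$.
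\end{condition}

\begin{condition}[Limiting noise level]\label{c:edge}
For some constant $\bar\sigma$, $\|N\|\to\bar\sigma$ in probability.
\end{condition}

\begin{condition}[Perceptible signal]\label{c:gap}
For some constant $\varepsilon>0$, $\Pr[\sigma_k(X)>\|N\|+\varepsilon]\to1$.
\end{condition}

\subsection{Consistency of FlipPA}

The consistency theorem has two forms. The first is phrased in terms of the individual components.

\begin{theorem}[Consistency for delocalized components; {\cite[Theorem 3.5]{HSD}}]
\label{thm:component}
Assume Conditions~\ref{c:sym}--\ref{c:gap} and let $\tau\in(0,\varepsilon)$. If
\begin{equation}\label{eq:component}
\E\sum_{i=1}^k\theta_i\bigl(\|\bu_i\|_\infty\|\bz_i\|_2+\|\bu_i\|_2\|\bz_i\|_\infty\bigr)\to0,
\end{equation}
then $\Pr[\hat k=k]\to1$.
\end{theorem}

The general form involves only the matrix $S$. For $A\in\R^{n\times p}$, put $d=n+p$ and consider the symmetric dilation
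\[
\widetilde A=\begin{bmatrix}0&A\\A^\top&0\end{bmatrix}\in\R^{d\times d},
\]
which has the same operator norm as $A$. Let $\|\cdot\|_{2,\infty}$ be the largest Euclidean norm of a row. Let $b_1(A)\ge\dots\ge b_d(A)$ be the $\ell_\infty$ norms of the rows of $\widetilde A$, in decreasing order. Define
\begin{gather*}
s(A)=\|\widetilde A\|_{2,\infty}=\max\bigl(\|A\|_{2,\infty},\|A^\top\|_{2,\infty}\bigr),\\
\rho_2(A)=s(A)(\log d)^{1/4},\qquad
\rho_\infty(A)=\max_{1\le i\le d}b_i(A)\sqrt{\log i}.
\end{gather*}

\begin{theorem}[Consistency under the general condition; {\cite[Theorem 3.8]{HSD}}]
\label{thm:general}
Assume Conditions~\ref{c:sym}--\ref{c:gap} and let $\tau\in(0,\varepsilon)$. If
\[
\E\|S\|_{2,\infty}\to0,\qquad \E\|S^\top\|_{2,\infty}\to0,\qquad
\min\bigl[\E\rho_2(S),\E\rho_\infty(S)\bigr]\to0,
\]
then $\Pr[\hat k=k]\to1$.
\end{theorem}

\begin{remark}[Asymmetric noise]
Condition~\ref{c:sym} is used only to obtain $\|R^{(1)}\circ N\|\to\bar\sigma$ in probability, and can be replaced by that statement. Our proofs therefore also cover the extension in \cite[Remark 3.6]{HSD}.
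\end{remark}

\subsection{Destruction of the signal by signflips}

Both theorems rest on the following inequality. Up to the constants, it is the combination of \cite{Seg,BvH,LvHY} used in \cite{HSD}. We prove it directly in Appendix~\ref{sec:normproof}.

\begin{proposition}[Norm of a randomly signed matrix]
\label{prop:norm}
Let $A\in\R^{n\times p}$ be deterministic, let $R$ be uniform on $\{-1,1\}^{n\times p}$, and put $\rho(A)=\min[\rho_2(A),\rho_\infty(A)]$. Then
\[
\E\|R\circ A\|\le 8\sqrt{s(A)^2+3\rho(A)^2}\le 8s(A)+14\rho(A).
\]
\end{proposition}

\section{Discussion}
\label{sec:discuss}

In \cite{HSD} the coefficients $\rho_2$ and $\rho_\infty$ come from different theorems. Here they come from two ways of bounding the last sum in \eqref{eq:key}: by the sum of its squares, or by its largest term. The argument for $\rho_\infty$ is not special to signs, and Remark~\ref{rem:gauss} shows that it also gives the Gaussian upper bound of \cite{LvHY} for rectangular matrices. We have not revisited the separate results of \cite{HSD} on type~I error, permutations, block signflips or strong signals.

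\appendix

\section{Proofs for Section~\ref{sec:theory}}
\label{sec:proofs}

\subsection{Useful lemmas}

The first lemma is deterministic. We write $e_1,\dots,e_d$ for the standard basis of $\R^d$.

\begin{lemma}[Row deletion]
\label{lem:delete}
Let $Y\in\R^{d\times d}$ be symmetric with zero diagonal, and let $Y_i$ be $Y$ with its first $i-1$ rows and columns set to zero. For any $L>0$ and any positive integers $r_1,\dots,r_d$,
\[
\|Y\|\le L+2L\sum_{i=1}^d L^{-2r_i}\|Y_i^{r_i}e_i\|_2^2 .
\]
\end{lemma}

\begin{proof}
By scaling, take $L=1$. Put $\lambda_i=\|Y_i\|$, and let $j$ be the first index with $\lambda_j\le1$. It exists because $Y_d=0$.

Fix $i<j$ and choose a unit vector $x$ with $Y_ix=\mu x$ and $|\mu|=\lambda_i>1$. The first $i-1$ coordinates of $x$ vanish. So $y=x-x_ie_i$ vanishes in its first $i$ coordinates, and $\|y\|_2\le1$. Since the diagonal is zero,
\[
y^\top Y_{i+1}y=y^\top Y_iy=\mu(1-2x_i^2).
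\]
Hence $\lambda_{i+1}\ge\lambda_i(1-2x_i^2)$, that is,
\begin{equation}\label{eq:onestep}
\lambda_i-\lambda_{i+1}\le2\lambda_ix_i^2 .
\end{equation}
As $\lambda_i>1$, we also have
\[
\lambda_ix_i^2\le\lambda_i^{2r_i}x_i^2=(x^\top Y_i^{r_i}e_i)^2\le\|Y_i^{r_i}e_i\|_2^2 .
\]
Sum \eqref{eq:onestep} over $i<j$, and use $\lambda_1=\|Y\|$ and $\lambda_j\le1$.
\end{proof}

The second lemma bounds the mean of each term in this sum. We write $uv$ for an unordered pair of distinct indices in $\{1,\dots,d\}$, and call it an edge.

\begin{lemma}[Moments at one coordinate]
\label{lem:moment}
Let $B\in\R^{d\times d}$ be deterministic and symmetric with zero diagonal. Suppose that $\|B\|_{2,\infty}\le s$ and $|B_{uv}|\le b$ for all $u,v$. Let $Y$ be the symmetric matrix with zero diagonal and entries $Y_{uv}=\xi_{uv}B_{uv}$, where the $\xi_{uv}$ are independent uniform signs indexed by the edges. Then, for every index $i$ and integer $m\ge0$,
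\[
\E\|Y^{m+1}e_i\|_2^2\le(4K)^{m+1},\qquad
K=s^2+\min\bigl(2mb^2,\sqrt{2m}\,s^2\bigr).
\]
\end{lemma}

\begin{proof}
Replacing each $B_{uv}$ by $|B_{uv}|$ does not change the law of $Y$, so assume $B_{uv}\ge0$.

The products $\xi_F=\prod_{uv\in F}\xi_{uv}$, over all sets $F$ of edges, form an orthonormal basis for the real functions of the signs. An $\R^d$-valued function $f$ of the signs thus has coefficients $f(v,F)=\E[f_v\xi_F]$, and
\[
\|f\|_{L^2}^2:=\E\|f\|_2^2=\sum_{v,F}f(v,F)^2 .
\]
Say that $f$ has degree at most $m$ if $f(v,F)=0$ whenever $|F|>m$.

Multiplying $\xi_F$ by $\xi_{uv}$ adds the edge $uv$ to $F$ if it is absent, and removes it if it is present. Therefore $Yf=Uf+U^*f$, where $U$ and its adjoint are given by
\[
(Uf)(v,F)=\sum_{u:\,uv\in F}B_{uv}f(u,F\setminus\{uv\}),\qquad
(U^*f)(v,F)=\sum_{u:\,uv\notin F}B_{uv}f(u,F\cup\{uv\}).
\]

Let $f$ have degree at most $m$. By Cauchy--Schwarz,
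\[
(Uf)(v,F)^2\le\Bigl(\sum_{w:\,vw\in F}B_{vw}\Bigr)\sum_{u:\,uv\in F}B_{uv}f(u,F\setminus\{uv\})^2 .
\]
Sum over $(v,F)$, substitute $G=F\setminus\{uv\}$, and separate the term $w=u$. This gives
\begin{align}
\|Uf\|_{L^2}^2
&\le\sum_{u,G}f(u,G)^2\sum_{v:\,uv\notin G}B_{uv}\Bigl(B_{uv}+\sum_{w:\,vw\in G}B_{vw}\Bigr)\notag\\
&\le\sum_{u,G}f(u,G)^2\Bigl(s^2+\sum_{(v,w):\,vw\in G}B_{uv}B_{vw}\Bigr).\label{eq:key}
\end{align}
Only sets with $|G|\le m$ contribute, so the last sum, which is over ordered pairs, has at most $2m$ terms. Each term is at most $b^2$, and their squares add up to at most $\sum_vB_{uv}^2\sum_wB_{vw}^2\le s^4$. The sum is therefore at most $\min(2mb^2,\sqrt{2m}\,s^2)$, and $\|Uf\|_{L^2}\le\sqrt K\|f\|_{L^2}$.

The function $g=U^*f$ also has degree at most $m$, so
\[
\|g\|_{L^2}^2=\langle f,Ug\rangle_{L^2}\le\sqrt K\,\|f\|_{L^2}\|g\|_{L^2}.
\]
It follows that $\|Yf\|_{L^2}\le2\sqrt K\|f\|_{L^2}$. Apply this in turn to $f=e_i,Ye_i,\dots,Y^me_i$, all of which have degree at most $m$.
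\end{proof}

The third lemma is the reduction from \cite{Dob,HSD}, with its proof included.

\begin{lemma}[Signal destruction suffices]
\label{lem:select}
Assume Conditions~\ref{c:sym}--\ref{c:gap} and let $\tau\in(0,\varepsilon)$. If $\E\|R^{(1)}\circ S\|\to0$, then $\Pr[\hat k=k]\to1$.
\end{lemma}

\begin{proof}
Each $R^{(t)}\circ N$ has the same law as $N$. By Condition~\ref{c:edge} and Markov's inequality,
\[
\bigl|\|R^{(t)}\circ X\|-\|N\|\bigr|
\le\|R^{(t)}\circ S\|+\bigl|\|R^{(t)}\circ N\|-\bar\sigma\bigr|+\bigl|\bar\sigma-\|N\|\bigr|\to0
\]
in probability. Since $T$ is fixed, $Q-\|N\|\to0$ in probability. Also, $X$ agrees with $N$ on the kernel of $S$, which has codimension at most $k$, so $\sigma_{k+1}(X)\le\|N\|$ by the min-max principle. With Condition~\ref{c:gap}, we find that
\[
\sigma_{k+1}(X)\le\|N\|\le Q+\tau\le\|N\|+\varepsilon<\sigma_k(X)
\]
with probability tending to one. On this event $\hat k=k$.
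\end{proof}

\subsection{Proof of Proposition~\ref{prop:norm}}
\label{sec:normproof}

Assume $A\ne0$, and drop the argument $A$ from $s,b_i,\rho_2,\rho_\infty,\rho$. Let $Y$ be the dilation of $R\circ A$, with rows and columns permuted simultaneously so that row $i$ has $\ell_\infty$ norm $b_i$. The permutation depends only on $A$, and $\|Y\|=\|R\circ A\|$.

By this ordering, every entry of $Y_i$ is at most $b_i$ in absolute value. So Lemma~\ref{lem:moment} applies to $Y_i$ with parameters $s$ and $b_i$; zero entries can be given independent dummy signs. Take $m_i=\lfloor\log_2i\rfloor$. Since $2m_i\le3\log i$,
\[
2m_ib_i^2\le3\rho_\infty^2
\qquad\text{and}\qquad
\sqrt{2m_i}\,s^2\le\sqrt{3\log d}\;s^2\le3\rho_2^2 .
\]
Put $L=4\sqrt{s^2+3\rho^2}$ and $r_i=m_i+1$. Then $4K\le L^2/4$ in Lemma~\ref{lem:moment}, and so
\[
L^{-2r_i}\,\E\|Y_i^{r_i}e_i\|_2^2\le4^{-(m_i+1)}.
\]
At most $2^m$ indices $i$ have $m_i=m$. Taking expectations in Lemma~\ref{lem:delete} gives
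\[
\E\|R\circ A\|\le L+2L\sum_{m\ge0}2^m4^{-(m+1)}=2L=8\sqrt{s^2+3\rho^2}.
\]
The second inequality of the proposition holds because $8\sqrt3<14$. \qed

\subsection{Proof of Theorem~\ref{thm:component}}

First let $A=\bu\bz^\top$ be deterministic. Then $s(A)=\max(\|\bu\|_\infty\|\bz\|_2,\|\bu\|_2\|\bz\|_\infty)$, and for every $j$,
\[
j\,b_j(A)^2\le\sum_{l=1}^db_l(A)^2=\|\bu\|_2^2\|\bz\|_\infty^2+\|\bu\|_\infty^2\|\bz\|_2^2\le2s(A)^2 .
\]
Since $2\log j\le j$, we get $\rho_\infty(A)\le s(A)$, and Proposition~\ref{prop:norm} gives $\E\|R\circ A\|\le16s(A)$. Now condition on the signal components, apply this bound to each, and use the triangle inequality. Then $\E\|R^{(1)}\circ S\|$ is at most $16$ times the left side of \eqref{eq:component}, so Lemma~\ref{lem:select} applies. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Apply Proposition~\ref{prop:norm} conditionally on $S$. The mean of a minimum is at most the minimum of the means, so
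\[
\E\|R^{(1)}\circ S\|\le8\,\E\|S\|_{2,\infty}+8\,\E\|S^\top\|_{2,\infty}
+14\min\bigl[\E\rho_2(S),\E\rho_\infty(S)\bigr]\to0 .
\]
Lemma~\ref{lem:select} now gives $\Pr[\hat k=k]\to1$. \qed

\begin{remark}[Gaussian entries; not needed above]
\label{rem:gauss}
Suppose that the $\xi_{uv}$ in Lemma~\ref{lem:moment} are standard Gaussian. Expand polynomials in products of the orthonormal Hermite polynomials $h_j$, indexed by multisets $F$ of edges with multiplicities $F_{uv}$. The recurrence $xh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$ gives $Yf=Uf+U^*f$, where now
\[
(Uf)(v,F)=\sum_{u:\,F_{uv}\ge1}\sqrt{F_{uv}}\,B_{uv}f(u,F-uv).
\]
The same Cauchy--Schwarz step, with first factor $\sum_wF_{vw}B_{vw}$, yields \eqref{eq:key} with the edges of $G$ counted with multiplicity. The last sum is still at most $2mb^2$, so the lemma holds with $K=s^2+2mb^2$. The argument of Appendix~\ref{sec:normproof} then shows that
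\[
\E\|\Gamma\circ A\|\le8\sqrt{s(A)^2+3\rho_\infty(A)^2}
\]
when $\Gamma\in\R^{n\times p}$ has independent standard Gaussian entries.
\end{remark}

\end{document}
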